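\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{clm}{Claim}

\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hth}{\mathcal H_\vartheta}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sk}{Sk}

\title{The unavoidable minors of uncountably chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every uncountably chromatic graph contains a subdivision of every graph that has at most $\aleph_1$ vertices and a normal spanning tree. If $0^\sharp$ does not exist, then no other connected graph is a minor of all uncountably chromatic graphs. Under Martin's Maximum there are further such graphs, and they even occur as subgraphs. In particular, ZFC does not decide which graphs are subgraphs of all uncountably chromatic graphs.
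\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Hajnal began in 1966 to study the \emph{obligatory} graphs, those which are subgraphs of all uncountably chromatic graphs \cite{EH}. They showed that a finite graph is obligatory if and only if it is bipartite, and that $K_{n,\aleph_1}$ is obligatory for every finite $n$. In 1984, Hajnal and Komj\'ath found a countable obligatory graph, a half graph with one extra vertex, which (consistently) ceases to be obligatory when a second extra vertex is added \cite{HK}.

For minors, Halin proved in 1967 that every uncountably chromatic graph contains a subdivision of $K_{\aleph_0}$ \cite{Halin67}. The analogue of Hadwiger's conjecture would ask for a $K_{\aleph_1}$ minor, but Komj\'ath showed that this fails \cite{KomHad}; see also \cite{Uhrik}. The graphs of Soukup \cite{Soukup} and of Bowler and Pitz \cite{BP}, built to answer a question of Erd\H{o}s and Hajnal about infinitely connected subgraphs, do not even contain a subdivision of $K_{\aleph_0,\aleph_1}$.

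So for which graphs $H$ is every graph without an $H$ minor countably chromatic? We give the complete answer under the assumption that $0^\sharp$ does not exist, and show that it is the strongest answer provable in ZFC. We also show that Martin's Maximum changes the answer, and changes the class of obligatory graphs as well.

\section{The results}

A rooted spanning tree of a graph is \emph{normal} if adjacent vertices of the graph are comparable in its tree order. Let $\cN$ be the class of graphs with at most $\aleph_1$ vertices in which every component has a normal spanning tree.

Call a partial order on $V(H)$ \emph{normal} if the vertices below any given vertex form a finite chain, and adjacent vertices are comparable. Connected minors of graphs with normal spanning trees have normal spanning trees \cite{Halin00}. Hence a graph with at most $\aleph_1$ vertices lies in $\cN$ if and only if it has a normal order. Equivalently, $\cN$ consists of the subgraphs of the comparability graph of the tree $\omega_1^{<\omega}$.

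The \emph{$1$-subdivision} of $H$ arises by subdividing every edge exactly once. Our first theorem needs no axioms beyond ZFC.

\begin{thm}\label{thm:sub}
Every uncountably chromatic graph contains the $1$-subdivision of every graph in $\cN$.
\end{thm}

\begin{thm}\label{thm:example}
If $0^\sharp$ does not exist, there is an uncountably chromatic graph $\bG$ such that every minor of $\bG$ with at most $\aleph_1$ vertices lies in $\cN$.
\end{thm}

A minor of all uncountably chromatic graphs is a minor of both $K_{\aleph_1}$ and $\bG$. So the two theorems give the following classification.

\begin{cor}\label{cor:class}
If $0^\sharp$ does not exist, the following are equivalent for every graph $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every uncountably chromatic graph has $H$ as a minor.
\item Every uncountably chromatic graph contains a subdivision of $H$.
\item The $1$-subdivision of $H$ is obligatory.
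\item $H$ has at most $\aleph_1$ vertices, and its components have normal spanning trees.
\end{enumerate}
\end{cor}

Now choose for every countable limit ordinal $\delta>0$ a strictly increasing sequence $\eta_\delta\colon\omega\to\delta$ with supremum $\delta$. The \emph{ladder graph} $\Lambda$ for this choice is bipartite. Its vertices are the \emph{nodes}, which are the non-empty finite strictly increasing sequences of countable ordinals, and the \emph{tops}, which are the countable limit ordinals $\delta>0$. The neighbours of a top $\delta$ are the nodes $\eta_\delta\restriction n$ for $n\geq 1$. Such graphs are close relatives of the obstruction in \cite{PitzNew}.

No ladder graph lies in $\cN$. Indeed, given a normal order, there is a top $\delta$ such that the tops less than $\delta$ and the nodes with entries less than $\delta$ together form a down-closed set. But then all the infinitely many neighbours of $\delta$ lie below $\delta$ in that order.

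\emph{Martin's Maximum} says that for every forcing which preserves stationary subsets of $\omega_1$, any $\aleph_1$ dense sets are met by some filter. It implies $\mathrm{MA}_{\aleph_1}$, and it is consistent if a supercompact cardinal is \cite{FMS}.

\begin{thm}\label{thm:MM}
Under Martin's Maximum, every ladder graph is obligatory.
\end{thm}

As $0^\sharp$ does not exist in the constructible universe, Theorems~\ref{thm:example} and~\ref{thm:MM} yield:

\begin{cor}
If a supercompact cardinal is consistent, then ZFC does not decide whether the ladder graphs are obligatory, nor whether they are minors of all uncountably chromatic graphs.
\end{cor}

\section{The subdivisions}\label{sec:sub}

In this section $G=(V,E)$ is uncountably chromatic, and $\mu$ is a cardinal with $\aleph_0\leq\mu<2^{\aleph_0}$ such that all subgraphs of $G$ with at most $\mu$ vertices are countably chromatic. For $\mu=\aleph_0$ this is no restriction. The case $\mu=\aleph_1$ will be needed in Section~\ref{sec:MM}.

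An \emph{operator} is a map $f$ that assigns to every finite subset of $V$ a subset of $V$ of size at most $\mu$. A set is \emph{$f$-closed} if it includes $f(X)$ for each of its finite subsets $X$. Write $\cl{X}_f$ for the smallest $f$-closed superset of $X\subseteq V$. It has size at most $|X|+\mu$, and it is the union of the sets $\cl{X'}_f$ for finite $X'\subseteq X$.

Let $v$ be a vertex, let $W=\{w_0,w_1,\ldots\}$ be an enumerated set of neighbours of $v$, and put $W_n=\{w_i\colon i<n\}$. We call $(v,W)$ an \emph{$f$-free star} with \emph{centre} $v$ if
\[
w_n\notin\cl{W_n}_f\ \text{ for all } n, \qquad\text{and}\qquad v\notin\cl{W}_f .
\]

\begin{lem}\label{lem:star}
For every operator $f$, the graph $G$ contains an $f$-free star.
\end{lem}

\begin{proof}
We begin with a partition in the style of Davies \cite{Davies}; see also \cite{SS}.

\begin{clm}
Every $f$-closed set $M$ has a well-ordered partition into parts of size at most $\mu$ with the following property. Every infinite sequence of vertices from strictly increasing parts has a subsequence $w_0,w_1,\ldots$ such that each $\cl{W_n}_f$ is covered by the parts preceding that of $w_n$.
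\end{clm}

We use induction on $\kappa=|M|$. If $\kappa\leq\mu$, one part suffices. Otherwise write $M=\{m_\xi\colon\xi<\kappa\}$ and put $M_\xi=\cl{\{m_\zeta\colon\zeta<\xi\}}_f$. These sets form a continuous increasing chain with union $M$. They have size less than $\kappa$, and $|M_0|\leq\mu$. By induction, $M_{\xi+1}$ has a partition $\cP_\xi$ as in the claim. To partition $M$, list $M_0$ first, and then, for each $\xi$ in turn, the sets $P\setminus M_\xi$ with $P\in\cP_\xi$ in their given order. Omit all empty sets.

Consider a sequence of vertices from strictly increasing parts. If it has a tail inside a single set $M_{\xi+1}\setminus M_\xi$, the subsequence of this tail provided by $\cP_\xi$ is as required. If not, it has a subsequence with $w_n\in M_{\xi_n+1}\setminus M_{\xi_n}$ and $\xi_0<\xi_1<\cdots$. Then $\cl{W_n}_f\subseteq M_{\xi_n}$, which is again as required. The claim follows.

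\medskip
Take such a partition of $V$. If some vertex $v$ has neighbours in infinitely many parts preceding its own, the claim gives an $f$-free star with centre $v$. So suppose that there is no such vertex. We colour $G$ with countably many colours.

Every part sends edges to at most $\mu$ earlier parts. Hence we can recursively give each part $P$ a label $\ell(P)<\mu^+$ so that parts joined by an edge have different labels. As $\mu^+\leq 2^{\aleph_0}$, there are infinite sets $A_i\subseteq\omega$, for $i<\mu^+$, with finite pairwise intersections. For every part $P$ fix a proper colouring $c_P\colon P\to\omega$ of $G[P]$. For $v\in P$ choose $a(v)\in A_{\ell(P)}$ outside $A_{\ell(Q)}$ for each of the finitely many earlier parts $Q$ that contain a neighbour of $v$. Then $v\mapsto(c_P(v),a(v))$ is a proper colouring of $G$, a contradiction.
\end{proof}

\begin{lem}\label{lem:family}
There is a family $\cR$ of finite subsets of $V$, with $\emptyset\in\cR$, such that for every $F\in\cR$ and every operator $f$ there is an $f$-free star $(v,W)$ for which $v$ is adjacent to all of $F$, and $F\cup W'\in\cR$ for all finite $W'\subseteq W$.
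\end{lem}

\begin{proof}
Put a finite set $F$ into $\cR$ if for every operator $f$ some $f$-free star has its centre adjacent to all of $F$. Then $\emptyset\in\cR$ by Lemma~\ref{lem:star}. For every finite $F'\notin\cR$ fix an operator $f_{F'}$ witnessing this.

Given $F\in\cR$ and $f$, define an operator $g$ by
\[
g(X)=F\cup f(X)\cup\bigcup\{f_{F'}(X')\colon F',X'\subseteq X,\ F'\notin\cR\}.
\]
Let $(v,W)$ be a $g$-free star with $v$ adjacent to all of $F$. It is also $f$-free. Suppose that $F'=F\cup W'\notin\cR$ for some $W'\subseteq W_k$. Every $g$-closed set that includes $F'$ is $f_{F'}$-closed, and this applies to $\cl{W_n}_g$ for all $n\geq k$. Hence $(v,\{w_k,w_{k+1},\ldots\})$ is an $f_{F'}$-free star whose centre is adjacent to all of $F'$. This contradicts the choice of $f_{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $\mu=\aleph_0$, and apply Lemma~\ref{lem:family} to constant operators. It shows that for every $F\in\cR$ and every countable set $Z\subseteq V$ there are vertices $v,w\notin Z$ such that $v$ is adjacent to all of $F$ and $F\cup\{w\}\in\cR$.

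Let $H\in\cN$, with a normal order $\leq$. List the vertices and edges of $H$ in order type at most $\omega_1$, each vertex after the vertices below it and each edge after its ends. Along this list we choose distinct vertices $x_h$ and $x_e$ of $G$. Only countably many have been used at any stage. For a vertex $h$, the set $\{x_{h'}\colon h'<h\}$ lies in $\cR$ by induction, and we choose an unused $x_h$ with $\{x_{h'}\colon h'\leq h\}\in\cR$. For an edge $e$ with upper end $h$, we choose an unused common neighbour $x_e$ of $\{x_{h'}\colon h'\leq h\}$. This embeds the $1$-subdivision of $H$ in $G$.
\end{proof}

\section{The example}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. Here and in the next section, $\Hth$ denotes the sets of hereditary size less than $\vartheta$, for a sufficiently large regular cardinal $\vartheta$.

Suppose that $0^\sharp$ does not exist, and let $\kappa=\beth_{\omega_1}$ and $\lambda=\kappa^+$. Jensen's covering theorem gives $2^\kappa=\lambda$ and $\square_\kappa$; see \cite{Devlin}. By $\square_\kappa$, there is a stationary set $S\subseteq\lambda$ of ordinals of cofinality $\omega$ such that $S\cap\beta$ is non-stationary in $\beta$ for every $\beta<\lambda$ of uncountable cofinality \cite{CFM}. Shelah proved that $2^\kappa=\kappa^+$ implies $\diamondsuit(S)$ for every stationary $S\subseteq\kappa^+$ with no element of cofinality $\cf\kappa$ \cite{Shelah}. So there are maps $c_\delta\colon\delta\to\omega$, for $\delta\in S$, such that every $c\colon\lambda\to\omega$ satisfies $c\restriction\delta=c_\delta$ for stationarily many $\delta\in S$.

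The graph $\bG$ combines the construction of Hajnal and M\'at\'e \cite{HM} with the transitive ladder systems of Soukup \cite{Soukup}. Its vertex set is $\lambda$, and we define the set $C_\delta$ of smaller neighbours of $\delta$ by recursion on $\delta$. For $\delta\notin S$ let $C_\delta=\emptyset$. For $\delta\in S$ fix an increasing sequence $(\delta_n)_{n<\omega}$ with supremum $\delta$, and proceed in $\omega$ steps. In step $n$, look for an ordinal $\gamma$ with $\delta_n<\gamma<\delta$ and $c_\delta(\gamma)=n$ that is adjacent to all ordinals chosen in earlier steps. If there is one, choose one. Let $C_\delta$ be the set of chosen ordinals. Then
\[
C_\delta \text{ is a clique, and } C_\delta\cap\alpha \text{ is finite for all } \alpha<\delta. \tag{$*$}
\]

\medskip
To see that $\bG$ is uncountably chromatic, let $c\colon\lambda\to\omega$ be any map. For finite $F\subseteq\lambda$ and $n<\omega$, let $U(F,n)$ be the set of vertices of colour $n$ adjacent to all of $F$. There is a club of ordinals $\delta$ such that for all finite $F\subseteq\delta$ and all $n$, either $U(F,n)\subseteq\delta$ or $U(F,n)\cap\delta$ is unbounded in $\delta$. Pick $\delta\in S$ in this club with $c\restriction\delta=c_\delta$. Let $n=c(\delta)$, and let $F$ be the part of $C_\delta$ chosen before step $n$. Since $\delta\in U(F,n)$, the set $U(F,n)\cap\delta$ is unbounded in $\delta$. So step $n$ gave $\delta$ a neighbour of colour $n$, and $c$ is not proper.

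\medskip
Next, let $K$ be a connected set of vertices of $\bG$, and let $\delta=\min K$. Then:
\begin{enumerate}[label=(\alph*)]
\item from every vertex of $K$ there is a decreasing path in $K$ to $\delta$;
\item every neighbour of $K$ that is smaller than $\delta$ lies in $C_\delta$.
\end{enumerate}
Indeed, by $(*)$ no inner vertex of a shortest path in $K$ is larger than both its neighbours on the path, which gives (a). If $\varepsilon<\delta$ is adjacent to one vertex of a decreasing path in $K$, then by $(*)$ it is adjacent to the next, which gives (b). Property (b) plays the role of $(\star)$ in \cite{BP}.

Now let $H$ be a minor of $\bG$ with at most $\aleph_1$ vertices, and let $(B_h)_{h\in V(H)}$ be its branch sets. Put $m(h)=\min B_h$.

\begin{clm}
Let $M$ be a countable elementary submodel of $\Hth$ containing $\bG$, $S$, $H$ and $(B_h)_{h\in V(H)}$. Then every component $D$ of $H-M$ has a finite neighbourhood $N(D)$ in $H$.
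\end{clm}

Let $K=\bigcup_{h\in D}B_h$ and $\delta=\min K$. Since $\delta=m(h)$ for some $h\in D$, we have $\delta\notin M$. Put $\alpha=\sup(M\cap\delta)$, and note that $M\cap\delta$ has no largest element.

Let $h\in N(D)$. Then $h$ and $m(h)$ lie in $M$. The vertices that can be reached from $m(h)$ by decreasing paths form a countable set in $M$, so they all lie in $M$. If $m(h)>\delta$, then (a) for $K\cup B_h$ shows that $\delta$ is one of them, a contradiction. Hence $m(h)<\delta$, and so $m(h)<\alpha$.

Let $K'$ be the component of $\bG[\lambda\setminus\alpha]$ that includes $K$, and let $\delta'=\min K'$. For $h\in N(D)$, follow a path in $K\cup B_h$ from $K$ to $m(h)$. Its first vertex less than $\alpha$ lies in $B_h$ and is a neighbour of $K'$. By (b), it lies in $C_{\delta'}\cap\alpha$. So if $N(D)$ is infinite, then so is $C_{\delta'}\cap\alpha$, and $(*)$ implies $\alpha=\delta'\in S$.

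It remains to show that $\alpha\notin S$. The set $I=\{m(h)\colon h\in V(H)\}$ belongs to $M$, contains $\delta$, and is bounded in $\lambda$. So $M$ has a least ordinal $\beta>\delta$, and $\beta<\lambda$. We have $M\cap\beta=M\cap\delta$. Hence $\beta$ is a limit ordinal, and it has uncountable cofinality, as otherwise $M\cap\beta$ would be unbounded in $\beta$. By elementarity, $M$ contains a club $C\subseteq\beta$ disjoint from $S$. Then $C\cap M$ is unbounded in $\alpha$, so $\alpha\in C$. This proves the claim.

\medskip
By the claim, $V(H)$ is the union of a continuous increasing chain $(Z_\xi)_{\xi<\omega_1}$ of countable sets, with $Z_0=\emptyset$, such that every component of every $H-Z_\xi$ has a finite neighbourhood. Following an idea from \cite{PitzHalin}, we recursively define a normal order on $H[Z_\xi]$ such that $N(D)$ is a chain for every component $D$ of $H-Z_\xi$.

In the step from $\xi$ to $\xi+1$, consider each such component $D$. Arrange $D\cap Z_{\xi+1}$ in a chain of order type at most $\omega$. Place it directly above the largest element of $N(D)$, or above nothing if $N(D)$ is empty. This gives a normal order on $H[Z_{\xi+1}]$ and adds nothing below any old vertex. A component of $H-Z_{\xi+1}$ inside $D$ has all its neighbours in the chain $N(D)\cup(D\cap Z_{\xi+1})$.

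At a limit $\xi$ take the union. Any two neighbours of a component $D$ of $H-Z_\xi$ lie in some $Z_\zeta$ with $\zeta<\xi$. They are neighbours of the component of $H-Z_\zeta$ that includes $D$, so they are comparable. In the end we obtain a normal order on $H$, whence $H\in\cN$. \hfill\qed

\section{The ladders}\label{sec:MM}

The proof of Theorem~\ref{thm:MM} rests on a sharper form of Lemma~\ref{lem:family}.

\begin{lem}\label{lem:MA}
Assume $\mathrm{MA}_{\aleph_1}$. Every uncountably chromatic graph has a subgraph $G=(V,E)$ with a family $\cR$ of finite subsets of $V$ such that $\emptyset\in\cR$ and the following holds. For every $F\in\cR$, every stationary $S\subseteq\omega_1$ and every $a\in\Hth$ there are countable elementary submodels $M_0\subseteq M_1\subseteq\cdots$ of $\Hth$ with $a\in M_0$, a vertex $v$, and a set $W$ of neighbours of $v$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
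\item the ordinals $\delta_k=M_k\cap\omega_1$ increase strictly, and their supremum lies in $S$;
\item $v$ is adjacent to all of $F$ and lies in no $M_k$;
\item $F\cup W'\in\cR$ for all finite $W'\subseteq W$;
\item $(W\cap M_{k+1})\setminus Z$ is infinite for every $k$ and every countable $Z\in M_k$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: all subgraphs with $\aleph_1$ vertices are countably chromatic.} Let $G$ be the whole graph. As $\aleph_1<2^{\aleph_0}$, we may take $\cR$ from Lemma~\ref{lem:family} with $\mu=\aleph_1$. Given $F$, $S$ and $a$, write $\Sk(X)$ for the Skolem hull of $X\cup\{a\}$ in $\Hth$, with respect to a fixed well-order. The operator $f(X)=\Sk(X\cup\omega_1)\cap V$ satisfies $\cl{X}_f=\Sk(X\cup\omega_1)\cap V$ for all $X\subseteq V$. Let $(v,W)$ be the $f$-free star that Lemma~\ref{lem:family} gives for $F$.

The ordinals $\alpha$ with $\Sk(W\cup\alpha)\cap\omega_1=\alpha$ form a club in $\omega_1$. Choose $\delta_0<\delta_1<\cdots$ in this club with supremum in $S$, and let $M_k=\Sk(W\cup\delta_k)$. Then (1)--(3) hold. A countable set $Z\in M_k$ is an element, and hence a subset, of $\Sk(W_n\cup\omega_1)$ for some $n$. It therefore contains no $w_j$ with $j\geq n$, which gives (4).

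\medskip
\emph{Case 2: some subgraph $G$ with $\aleph_1$ vertices is uncountably chromatic.} Let $V=\omega_1$. We first find uncountable sets $X,Y\subseteq\omega_1$ with the following property.
\begin{itemize}
\item[$(\dagger)$] For all uncountable $X'\subseteq X$ and $Y'\subseteq Y$ there is an edge $xy$ with $x\in X'$, $y\in Y'$ and $x<y$.
\end{itemize}
By $\mathrm{MA}_{\aleph_1}$, the finite partial proper colourings of $G$ with colours in $\omega$ include an uncountable antichain. By the $\Delta$-system lemma we obtain finite sets $b_\alpha=\{b_\alpha^1,\ldots,b_\alpha^n\}$, for $\alpha<\omega_1$, such that for $\alpha<\beta$ we have $\max b_\alpha<\min b_\beta$ and there is an edge between $b_\alpha$ and $b_\beta$. Suppose that $(\dagger)$ fails for all uncountable $X$ and $Y$. Go through the $n^2$ pairs $(i,j)$, each time shrinking two uncountable sets $I,J\subseteq\omega_1$ so that there is no edge $b_\alpha^ib_\beta^j$ with $\alpha\in I$, $\beta\in J$ and $\alpha<\beta$. In the end some $b_\alpha$ and $b_\beta$ have no edge between them, a contradiction.

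Let $\cR$ consist of the finite sets $F$ for which the set $Y_F$ of vertices in $Y$ adjacent to all of $F$ is uncountable. Given $F$, $S$ and $a$, take a continuous increasing chain $(N_\xi)_{\xi<\omega_1}$ of countable elementary submodels of $\Hth$ with $a,G,Y,F\in N_0$ and $\xi\subseteq N_\xi$. Then $C=\{\xi\colon N_\xi\cap\omega_1=\xi\}$ is a club, and we may assume that $S$ consists of limit points of $C$. For each $\delta\in S$ pick $y_\delta\in Y_F\setminus\delta$, and let $W^\delta$ be the set of its neighbours in $X\cap\delta$.

\begin{clm}
There is $\delta\in S$ such that for every $\beta<\delta$ there is $\gamma<\delta$ for which $W^\delta\cap[\beta,\gamma)$ is infinite.
\end{clm}

If not, Fodor's lemma gives an ordinal $\beta$ and a stationary $S'\subseteq S$ such that $W^\delta\cap[\beta,\gamma)$ is finite whenever $\gamma<\delta\in S'$. For $\alpha<\omega_1$ recursively choose $x_\alpha\in X\setminus\beta$ above all $z_{\alpha'}$ with $\alpha'<\alpha$, and then $z_\alpha=y_\delta$ for some $\delta\in S'$ with $\delta>x_\alpha$. Each set $\{\alpha'<\alpha\colon x_{\alpha'}z_\alpha\in E\}$ is finite. By Fodor's lemma again, uncountably many of these sets are included in the same $\rho<\omega_1$. Split the corresponding indices $\alpha\geq\rho$ into disjoint uncountable sets $I$ and $J$. Then $\{x_\alpha\colon\alpha\in I\}$ and $\{z_\alpha\colon\alpha\in J\}$ violate $(\dagger)$. The claim follows.

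\medskip
For this $\delta$ let $v=y_\delta$ and $W=W^\delta$. Choose $\delta_0<\delta_1<\cdots$ in $C$ with supremum $\delta$ such that each $W\cap[\delta_k,\delta_{k+1})$ is infinite, and let $M_k=N_{\delta_k}$. Then (1), (2) and (4) hold. For finite $W'\subseteq W$, the set $Y_{F\cup W'}$ belongs to some $M_k$ and contains $v\notin M_k$. So it is uncountable, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MM}]
Let $\Lambda$ be a ladder graph, and let $G$ and $\cR$ be as in Lemma~\ref{lem:MA}. We embed $\Lambda$ in $G$ by forcing with countable approximations, in the spirit of the applications in \cite{FMS}.

A \emph{partial embedding} is an injective homomorphism $p$ from a countable induced subgraph of $\Lambda$ to $G$ with the following two properties. With every top, $\dom(p)$ contains all its neighbours. With every node $s$, it contains all non-empty initial segments of $s$, and the set $p[s]$ of their images lies in $\cR$. For the empty sequence $s$ put $p[s]=\emptyset$.

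For $\alpha<\omega_1$, let $\Lambda_\alpha$ consist of the nodes with all entries less than $\alpha$ and the tops $\delta\leq\alpha$. A \emph{condition of height $\alpha$} is a partial embedding with domain $\Lambda_\alpha$. Let $\PP$ be the set of all conditions, ordered by extension.

\begin{clm}
Let $q$ be a partial embedding whose domain consists of some $\Lambda_\alpha$ and finitely many further nodes. If $\dom(q)\subseteq\Lambda_\beta$, then $q$ extends to a condition of height $\beta$.
\end{clm}

Lemma~\ref{lem:MA} with $a=Z$ has the following consequence.
\begin{itemize}
\item[$(\ddagger)$] For every $F\in\cR$ and every countable $Z\subseteq V$ there are a vertex $v\notin Z$ adjacent to all of $F$, and an infinite set $W\subseteq V\setminus Z$ of neighbours of $v$, such that $F\cup W'\in\cR$ for all finite $W'\subseteq W$.
\end{itemize}
List $\Lambda_\beta\setminus\dom(q)$ in order type at most $\omega$. We add its elements to the domain one at a time, each node together with its initial segments and each top together with its neighbours.

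Suppose that the next missing element is a top $\delta$. Then $\delta>\alpha$, so only finitely many neighbours of $\delta$ lie in $\Lambda_\alpha$. Also, $\delta$ shares only finitely many neighbours with each of the finitely many tops added so far. Hence the neighbours of $\delta$ in the current domain are the non-empty initial segments of some finite sequence, and their images form a set $F\in\cR$. Apply $(\ddagger)$ to $F$ and the current image $Z$. Send $\delta$ to $v$, and its remaining neighbours injectively into $W$. A missing node is added in the same way, using only $W$. The new nodes are adjacent to no top of the old domain, so we always obtain a partial embedding. This proves the claim.

\medskip
In particular, for each $\beta<\omega_1$ the conditions of height at least $\beta$ are dense in $\PP$. The union of a filter that meets all these dense sets is an embedding of $\Lambda$ in $G$. So it suffices to show that $\PP$ preserves stationary subsets of $\omega_1$.

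Let $S\subseteq\omega_1$ be stationary, and let $p\in\PP$ force that $\dot C$ is a closed unbounded subset of the ground model's $\omega_1$. We find an extension of $p$ that forces $\dot C$ to meet $S$; this also shows that $\omega_1$ is preserved. Let $p$ have height $\alpha$. By shrinking $S$, we may assume that all $\delta\in S$ are limit ordinals above $\alpha$, and that the part of $\eta_\delta$ below $\alpha$ is the same finite sequence $s$ for all of them. Apply Lemma~\ref{lem:MA} to $F=p[s]$, to $S$, and to $a=(G,\cR,\Lambda,\PP,p,\dot C)$. Let $\delta=\sup_k\delta_k\in S$.

We construct conditions $p=p_0\subseteq p_1\subseteq\cdots$ with $p_k\in M_k$ such that $p_k$ sends all neighbours of $\delta$ in $\dom(p_k)\setminus\dom(p)$ into $W$. Suppose that $p_k$ is given. Only finitely many neighbours of $\delta$ lie in $M_{k+1}$, because $\delta_{k+1}<\delta$. By (4), we can extend $p_k$ by sending those not yet in its domain injectively into $(W\cap M_{k+1})\setminus\im(p_k)$. By (3), the result is a partial embedding $q$, and $q\in M_{k+1}$. By the claim and elementarity, $q$ extends to a condition $p_{k+1}\in M_{k+1}$ of height at least $\delta_k$ which forces some ordinal in $[\delta_k,\delta_{k+1})$ into $\dot C$. As $\dom(p_{k+1})\subseteq M_{k+1}$, this adds no further neighbour of $\delta$ to the domain.

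The union of the $p_k$ has domain $\Lambda_\delta\setminus\{\delta\}$, and it sends all neighbours of $\delta$ into $F\cup W$. By (2), its image avoids $v$, and sending $\delta$ to $v$ turns it into a condition of height $\delta$. This condition forces $\delta\in\dot C$.
\end{proof}

\section{Remarks}

(1) The theorem of Erd\H{o}s and Hajnal on $K_{n,\aleph_1}$ needs only uncountable colouring number. Theorem~\ref{thm:sub} needs more: $K_{\aleph_0,\aleph_1}$ has uncountable colouring number, but it has no minor consisting of $\aleph_1$ disjoint edges.

(2) Corollary~\ref{cor:class} also holds under $\diamondsuit$. In that case there are disjoint stationary sets $S_0,S_1\subseteq\omega_1$ of limit ordinals with $\diamondsuit(S_0)$ and $\diamondsuit(S_1)$. Carry out the construction of Section~\ref{sec:example} with $\lambda=\omega_1$ for each of them. The ordinal $\alpha$ in the claim of that section is now $M\cap\omega_1$, which cannot lie in both sets. So we get two graphs of size and chromatic number $\aleph_1$ whose common minors are exactly the graphs in $\cN$.

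(3) A ladder graph from which all but a non-stationary set of tops have been deleted is obligatory in ZFC. Indeed, Lemma~\ref{lem:family} with $\mu=\aleph_0$ gives $(\ddagger)$. So we can extend conditions along a club that avoids the remaining tops, taking unions at limits.

(4) For every infinite cardinal $\kappa$, a graph of chromatic number greater than $\kappa$ contains the $1$-subdivision of every graph that has at most $\kappa^+$ vertices and a normal order. The proof in Section~\ref{sec:sub} applies with $\mu=\kappa$ and $\kappa$ colours, taking for the $A_i$ an independent family of subsets of $\kappa$.

(5) We have not determined all the unavoidable minors under Martin's Maximum. Nor do our results classify the countable obligatory graphs, which is the problem posed in \cite{HK}. \emph{Is there a countable graph for which ZFC does not decide whether it is obligatory?}

\begin{thebibliography}{99}

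\bibitem{BP} N.~Bowler and M.~Pitz, \emph{A note on uncountably chromatic graphs}, arXiv:2402.05984 (2024).

\bibitem{CFM} J.~Cummings, M.~Foreman and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{Davies} R.~O.~Davies, \emph{Covering the plane with denumerably many curves}, J. London Math. Soc. \textbf{38} (1963), 433--438.

\bibitem{Devlin} K.~J.~Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. \textbf{127} (1988), 1--47.

\bibitem{HK} A.~Hajnal and P.~Komj\'ath, \emph{What must and what need not be contained in a graph of uncountable chromatic number?}, Combinatorica \textbf{4} (1984), 47--52.

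\bibitem{HM} A.~Hajnal and A.~M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, Logic Colloquium '73, North-Holland, 1975, 347--379.

\bibitem{Halin67} R.~Halin, \emph{Unterteilungen vollst\"andiger Graphen in Graphen mit unendlicher chromatischer Zahl}, Abh. Math. Sem. Univ. Hamburg \textbf{31} (1967), 156--165.

\bibitem{Halin00} R.~Halin, \emph{Miscellaneous problems on infinite graphs}, J. Graph Theory \textbf{35} (2000), 128--151.

\bibitem{KomHad} P.~Komj\'ath, \emph{Hadwiger's conjecture for uncountable graphs}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 337--341.

\bibitem{PitzNew} M.~Pitz, \emph{A new obstruction for normal spanning trees}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1220--1227.

\bibitem{PitzHalin} M.~Pitz, \emph{Proof of Halin's normal spanning tree conjecture}, Israel J. Math. \textbf{246} (2021), 353--370.

\bibitem{Shelah} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

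\bibitem{Soukup} D.~T.~Soukup, \emph{Trees, ladders and graphs}, J. Combin. Theory Ser. B \textbf{115} (2015), 96--116.

\bibitem{SS} D.~T.~Soukup and L.~Soukup, \emph{Infinite combinatorics plain and simple}, J. Symb. Log. \textbf{83} (2018), 1247--1281.

\bibitem{Uhrik} D.~Uhrik, \emph{The uncountable Hadwiger conjecture and characterizations of trees using graphs}, arXiv:2212.02169 (2022).

\end{thebibliography}

\end{document}
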